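\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sub}{\subseteq}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}

\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}

\begin{document}

\title{Short proofs of the bounds on $k$-thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

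\begin{abstract}
Ascoli, He, Park, and Talagrand bounded the $k$-threshold of a graph property by ordinary thresholds. They deduced that, for several classes of graphs, the $k$-threshold is at most a constant times the expectation threshold. We prove their reduction theorem by one pigeonhole argument. We then give a short, self-contained proof that $p_2(\cI)\le 2^{14}q(\cI)$ for every increasing family $\cI$, which contains all of their comparisons. With a larger constant, this bound is known from work of Li and of OpenAI. We simplify its hard step, the rounding of a fractional cover, by replacing a system of truncated inequalities, one for each scale, with a single inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Talagrand's discrete convexity conjecture \cite{Tal95,Tal10} concerns a family of sets with large product measure. It says that the sets which cannot be assembled from a bounded number of members of the family are rare for an explicit reason. Its Gaussian counterpart was settled by Hua, Song, and Tudose \cite{HST}. Ascoli, He, Park, and Talagrand \cite{AHPT} recast the discrete problem in terms of $k$-thresholds, proved a reduction theorem for graph properties, and used it to verify several cases. The conjecture has since been proved by OpenAI \cite{OAIconvex,OAIround}, building on work of Li \cite{Li}.

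This paper gives simpler proofs of the reduction theorem and of its four applications in \cite{AHPT}. Three of the applications follow from the general conjecture with $k=2$, and we prove that statement from scratch.

We use the notation of \cite{AHPT}. Let $X$ be a finite set, and let $\mu_p$ be the law of a random subset of $X$ that contains each element independently with probability $p$. The letter $\cD$ denotes a decreasing family in $2^X$, and $\cI$ denotes an increasing family other than $\emptyset$ and $2^X$. Put
\[
\cD_{(k)}=\{D_1\cup\dots\cup D_k:D_1,\dots,D_k\in\cD\},\qquad \cD^{(k)}=2^X\setminus\cD_{(k)}.
\]
A family $\cG$ \emph{covers} $\cF$ if each member of $\cF$ contains a member of $\cG$. We call $\cF$ \emph{$p$-small} if some cover has $\sum_{S\in\cG}p^{|S|}\le1/2$. The \emph{expectation threshold} $q(\cI)$, introduced in \cite{KK}, is the largest $p$ for which $\cI$ is $p$-small. The \emph{threshold} $p_c(\cI)$ is the solution of $\mu_p(\cI)=1/2$.

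\begin{mydef}[\cite{AHPT}]
The \emph{$k$-threshold} $p_k(\cI)$ is the infimum of those $p\in[0,1]$ for which
\begin{equation}\label{eq:kthr}
\text{every decreasing $\cD$ with $\cD_{(k)}\cap\cI=\emptyset$ has $\mu_p(\cD)<1-1/(2k)$.}
\end{equation}
\end{mydef}

\subsection{Reduction to ordinary thresholds}

Take $X=\binom{[n]}2$, so that subsets of $X$ are graphs on $[n]$. A \emph{graph property} is a family invariant under the symmetric group $\cS_n$. For a graph $H$ on at most $n$ vertices, $\cI_H$ is the property of containing a copy of $H$. We write $p_c(H)$, $p_k(H)$, and $q(H)$ for its thresholds, all of which are taken to be $0$ when $H$ has no edges.

A \emph{$k$-decomposition} of $H$ is a list of subgraphs $H_1,\dots,H_k$ whose edge sets have union $E(H)$. Let $r_k(H)$ be the least value of $\max_i p_c(H_i)$ over all such lists.

\begin{thm}[{\cite[Theorem 1.8]{AHPT}}]\label{thm:reduction}
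If $\cI$ is an increasing graph property and $k\ge1$, then $p_k(\cI)\le r_k(H)$ for every $H\in\cI$.
\end{thm}

The idea of relabeling at random comes from \cite{AHPT}. There one assigns to every graph the proportion of its relabelings that lie in $\cD$, computes the mean of this function, shows that a level set has measure at least $1/2$, and intersects that set with each $\cI_{H_i}$. We argue from the other end. The pigeonhole principle singles out one piece $H_i$, and that piece bounds $\mu_p(\cD)$ directly.

\subsection{Applications to graph containment properties}

\subsubsection*{Fixed graphs}
Write $v_J$ and $e_J$ for the numbers of vertices and edges of a graph $J$. Let $d(H)$ be the largest ratio $e_J/v_J$ among subgraphs $J$ of $H$ with $v_J\ge1$. Let $d_k(H)$ be the least value of $\max_i d(H_i)$ over $k$-decompositions of $H$.

\begin{thm}[{\cite[Theorem 1.10]{AHPT}}]\label{thm:fixed}
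For fixed $k\ge 1$ and a fixed graph $H$ with $e_H\ge1$, we have $p_k(H)=\Theta(n^{-1/d_k(H)})$.
\end{thm}

\subsubsection*{Growing graphs}
Theorems 1.11--1.13 of \cite{AHPT} state that $p_k(H)=O(q(H))$ in three situations:
\begin{itemize}
\item with $k=2$, for bounded-degree spanning trees, fixed powers of a Hamiltonian cycle, and $F$-factors with $F$ fixed;
\item with $k=k(D)$, for graphs of degeneracy at most $D$;
\item with $k=k(C,\epsilon)$, for graphs of degeneracy at most $C\log n/\log\log n$ and maximum degree at most $n^{1-\epsilon}$.
\end{itemize}
All three are the case $\cI=\cI_H$ of the next theorem, with $k=2$ and an absolute constant.

\begin{thm}\label{thm:comparison}
Let $X$ be finite and $p\in(0,1)$. If $\cD\sub2^X$ is decreasing and $\mu_p(\cD)\ge3/4$, then $\cD^{(2)}$ is $(p/2^{14})$-small. Consequently, every increasing family $\cI$ satisfies
\[
p_2(\cI)\le2^{14}q(\cI).
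\]
\end{thm}

Apart from the constant, Theorem~\ref{thm:comparison} is not new. Li \cite{Li} proved its fractional version by a short Fourier argument, which we reproduce. What remains is to turn a fractional cover into a cover. Talagrand \cite{Tal10} conjectured that this costs only a constant factor. After partial results of Dubroff, Kahn, and Park \cite{DKP}, Pham \cite{Pham}, and Park \cite{Park}, among others, OpenAI \cite{OAIround} proved this with the factor $25\cdot512^4$ and deduced the two-union statement. A second proof of the convexity conjecture \cite{OAIconvex} uses dyadic classes of weights and a sampling lemma. It needs $32$ unions, so it does not give the first case listed above.

Our main contribution is a short proof of the rounding theorem.

\begin{thm}\label{thm:rounding}
Let $p\in(0,1]$, and let $g:2^X\to[0,\infty)$ satisfy $\sum_{S\sub X}g(S)p^{|S|}\le1/2$. Then
\[
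\cF=\Bigl\{H\sub X:\sum_{S\sub H}g(S)\ge1\Bigr\}
\]
is $(p/2^{14})$-small.
\end{thm}

The outline of the proof is that of \cite{OAIround}. One gives the elements of $X$ random levels, builds a cover by lowering levels as little as possible, and locates the lowered elements by raising one of them a single step. An exponential first moment connects this to $g$. That outline rests in turn on the minimum fragments of Park and Pham \cite{PP}, the truncated weights of Bednorz, Martynek, and Meller \cite{BMM}, and the use of selector processes for rounding in \cite{DKP,Pham}.

The change is in the rule for lowering levels. In \cite{OAIround}, each level has its own cutoff, inclusion, and truncated inequality, and a maximal truncation lemma controls the cutoffs. The moves are then classified by a matrix recording how many elements pass between each two levels, and are counted with multinomial coefficients and a weighted AM--GM inequality. We impose only the inequality \eqref{eq:repair} below. The identity
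\[
2(1-e^{-u/2})-(1-e^{-u})=(1-e^{-u/2})^2
\]
replaces the truncation lemma at all levels at once, and moves are classified only by the number of elements moved.

\medskip
\noindent\textbf{Paper organization and conventions.} Section~\ref{sec:reduction} proves Theorems~\ref{thm:reduction} and~\ref{thm:fixed}. Section~\ref{sec:comparison} derives Theorem~\ref{thm:comparison} from Theorem~\ref{thm:rounding}, which is proved in Section~\ref{sec:rounding}. Section~\ref{sec:discussion} has some closing remarks. Beyond textbook facts, the only result we quote is the classical estimate $p_c(F)=\Theta(n^{-1/d(F)})$ for a fixed graph $F$ with at least one edge \cite{ER,Bol}. It is used only for Theorem~\ref{thm:fixed}. Inequalities between functions on $X$ are meant pointwise.

\section{Proofs of the reduction theorem and Theorem~\ref{thm:fixed}}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
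Let $H_1,\dots,H_k$ attain $r_k(H)$, let $r_k(H)<p\le 1$, and let $\cD$ be decreasing with $\cD_{(k)}\cap\cI=\emptyset$. For every $\pi\in\cS_n$ we have $\pi H_1\cup\dots\cup\pi H_k=\pi H\in\cI$, so some $\pi H_i$ is outside $\cD$. Hence there is an $i$ for which $\Pi=\{\pi:\pi H_i\notin\cD\}$ has at least $n!/k$ elements.

If a graph $G$ contains a copy $\sigma H_i$ of $H_i$, then $\tau G\notin\cD$ for all $\tau\in\Pi\sigma^{-1}$, since $\cD$ is decreasing. Now take $G\sim\mu_p$ and an independent uniform $\tau\in\cS_n$. Then $\tau G\sim\mu_p$, and
\[
1-\mu_p(\cD)=\pr(\tau G\notin\cD)\ge\frac1k\,\pr(G\text{ contains a copy of }H_i)>\frac1{2k},
\]
because $p>p_c(H_i)$. This is \eqref{eq:kthr}.
\end{proof}

The deduction for fixed graphs is a condensed form of the one in \cite{AHPT}.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put $d=d_k(H)>0$. In a decomposition attaining $d$, each piece has threshold $O(n^{-1/d})$, so Theorem~\ref{thm:reduction} gives the upper bound.

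For the lower bound, let $\cJ$ consist of the subgraphs $J$ of $H$ that have no isolated vertices and satisfy $e_J\ge d\,v_J>0$. Let $\cD$ be the family of graphs containing no copy of a member of $\cJ$. Every $k$-decomposition of $H$ has a piece containing a member of $\cJ$, so $\cD_{(k)}\cap\cI_H=\emptyset$. If $p\le cn^{-1/d}$ with $c=2^{-e_H}/(2k)$, then
\[
1-\mu_p(\cD)\le\sum_{J\in\cJ}n^{v_J}p^{e_J}\le2^{e_H}c=\frac1{2k}.
\]
Thus \eqref{eq:kthr} fails for all such $p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:comparison}}\label{sec:comparison}

The fractional cover constructed here is Li's \cite{Li}; see also \cite{Park}.

\begin{proof}[Proof of Theorem~\ref{thm:comparison} assuming Theorem~\ref{thm:rounding}]
Let $A$ and $B$ be independent with law $\mu_p$, and put $\mu=\mu_p(\cD)$. Define
\[
\chi_x(A)=1-\frac{\one_{\{x\in A\}}}{p},\qquad \chi_S=\prod_{x\in S}\chi_x,\qquad b(S)=\EE[\one_\cD(A)\chi_S(A)].
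\]
The variables $\chi_x(A)$ are independent, with mean $0$ and variance $(1-p)/p$. So the $\chi_S$ are orthogonal and $\EE[\chi_S(A)^2]\le p^{-|S|}$. Bessel's inequality gives $\sum_S b(S)^2p^{|S|}\le\mu$, and $b(\emptyset)=\mu$. Set $g(\emptyset)=0$ and $g(S)=b(S)^2/\mu^2$ for $S\ne\emptyset$. Then
\[
\sum_S g(S)p^{|S|}\le\frac{\mu-\mu^2}{\mu^2}\le\frac13.
\]

Let $H\in\cD^{(2)}$. Whenever $A,B\in\cD$, some $x\in H$ lies outside $A\cup B$, since otherwise $H=(H\cap A)\cup(H\cap B)\in\cD_{(2)}$. This $x$ has $\chi_x(A)\chi_x(B)=1$. Therefore
\[
0=\EE\Bigl[\one_\cD(A)\one_\cD(B)\prod_{x\in H}\bigl(1-\chi_x(A)\chi_x(B)\bigr)\Bigr]=\sum_{S\sub H}(-1)^{|S|}b(S)^2.
\]
The term $S=\emptyset$ equals $\mu^2$, so $\sum_{S\sub H}g(S)\ge1$. By Theorem~\ref{thm:rounding}, $\cD^{(2)}$ is $(p/2^{14})$-small.

Finally, suppose $0<p<p_2(\cI)$. Then $p<1$ and \eqref{eq:kthr} fails, so $\cI\sub\cD^{(2)}$ for some decreasing $\cD$ with $\mu_p(\cD)\ge3/4$. Hence $q(\cI)\ge p/2^{14}$. Letting $p$ tend to $p_2(\cI)$ finishes the proof.
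\end{proof}

\section{Random levels and proof of Theorem~\ref{thm:rounding}}\label{sec:rounding}

Put $r=p/32$, and let $N$ be the least integer with $4^Nr\ge1/2$. Then $N\ge 1$ and $\sum_{0\le i<N}4^ir<4^Nr/3<2/3$. We may therefore choose a random element $\ba$ of $\Omega=\{0,\dots,N\}^X$ with independent coordinates such that
\[
\pr(\ba(x)=i)=4^ir\qquad(0\le i<N),
\]
with the remaining probability placed on $N$. We call $\ba(x)$ the \emph{level} of $x$, and we write $\nu(z)=\pr(\ba=z)$ for $z\in\Omega$.

\begin{lem}\label{lem:selector}
Let $\Lambda$ be a set of nonzero functions $\lambda:X\to[0,\infty)$. Call $a\in\Omega$ \emph{high} if
\[
\sum_x\lambda(x)(1-a(x))\le0\qquad\text{for every }\lambda\in\Lambda.
\]
If $\pr(\ba\text{ is high})\ge1/2$, then the family of supports of members of $\Lambda$ is $(r/2^9)$-small.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:rounding} assuming Lemma~\ref{lem:selector}]
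For $H\in\cF$, let $\lambda_H(x)=\sum_{S:\,x\in S\sub H}g(S)$. This function vanishes outside $H$, and it is nonzero because $g(\emptyset)\le1/2$. Take $\Lambda=\{\lambda_H:H\in\cF\}$, and define
\[
Y(a)=\sum_{S\sub X}g(S)\prod_{x\in S}8^{1-a(x)}.
\]
If $a$ is not high, choose $H\in\cF$ with $\sum_x\lambda_H(x)(1-a(x))>0$. Keeping only the terms with $S\sub H$ and using $8^u\ge1+u\ln8$, we get
\[
Y(a)\ge\sum_{S\sub H}g(S)+(\ln8)\sum_x\lambda_H(x)(1-a(x))\ge1.
\]
On the other hand,
\[
\EE\,8^{1-\ba(x)}\le8\Bigl(\sum_{i\ge0}2^{-i}r+4^{-N}\Bigr)\le32r=p,
\]
so independence gives $\EE Y(\ba)\le\sum_Sg(S)p^{|S|}\le1/2$. By Markov's inequality, $\ba$ is high with probability at least $1/2$. The lemma now applies, and a cover of the supports is also a cover of $\cF$. Since $r/2^9=p/2^{14}$, we are done.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:selector}]
We may assume that $\Lambda$ is closed under multiplication by positive numbers, as this affects neither the hypothesis nor the conclusion. Let $\varphi(u)=1-e^{-u}$. For $z\in\Omega$, put
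\[
f_z(\lambda)=\sum_x\bigl(\varphi(\lambda(x))-\lambda(x)z(x)\bigr),\qquad M(z)=\sum_x2^{-z(x)}.
\]
Given a high $a$, call $z\in\Omega$ a \emph{repair} of $a$ if $z\le a$ and
\begin{equation}\label{eq:repair}
f_z(\lambda)\ge M(z)-M(a)\qquad\text{for some }\lambda\in\Lambda.
\end{equation}
A repair is \emph{tight} if it is maximal among the repairs of $a$ in the pointwise order. Write $T(a,z)=\{x:z(x)<a(x)\}$ for the set of lowered elements.

\begin{claim}[Covering]\label{cl:cover}
If $a$ is high, then the sets $T(a,z)$, where $z$ ranges over the tight repairs of $a$, are nonempty and cover the supports of the members of $\Lambda$.
\end{claim}

\begin{subproof}
Since $\varphi(u)<u$ for $u>0$, every $\lambda\in\Lambda$ has $f_a(\lambda)<\sum_x\lambda(x)(1-a(x))\le0$. So $a$ is not a repair of itself, and the sets are nonempty.

Let $\lambda\in\Lambda$ have support $S$, and let $z_0$ equal $0$ on $S$ and $a$ elsewhere. As $c\to\infty$,
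\[
f_{z_0}(c\lambda)\longrightarrow|S|>\sum_{x\in S}\bigl(1-2^{-a(x)}\bigr)=M(z_0)-M(a).
\]
Thus $z_0$ is a repair. Some tight repair $z$ satisfies $z\ge z_0$, and then $T(a,z)\sub S$.
\end{subproof}

For $z\in\Omega$ and $m\ge1$, let $\cA(z,m)$ be the set of high $a$ such that $z$ is a tight repair of $a$ and $|T(a,z)|=m$. Let $\cT(z,m)=\{T(a,z):a\in\cA(z,m)\}$.

\begin{claim}[Locating the lowered elements]\label{cl:locate}
The union $R$ of the sets in $\cT(z,m)$ satisfies
\[
\sum_{x\in R}4^{-z(x)}\le25m.
\]
\end{claim}

\begin{subproof}
Assume that $\cA(z,m)$ is nonempty, and let $t$ be the largest value of $M(z)-M(a)$ for $a\in\cA(z,m)$. Then $0<t\le m$, and \eqref{eq:repair} supplies $\lambda\in\Lambda$ with $f_z(\lambda)\ge t$. Since $f_z(c\lambda)\to0$ as $c\to0$, we can halve $\lambda$ until
\[
f_z(\lambda)\ge t>f_z(\lambda/2).
\]
The terms involving $z$ cancel in $2f_z(\lambda/2)-f_z(\lambda)$, and $2\varphi(u/2)-\varphi(u)=\varphi(u/2)^2$. Hence
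\begin{equation}\label{eq:square}
\sum_x\varphi(\lambda(x)/2)^2=2f_z(\lambda/2)-f_z(\lambda)<t\le m.
\end{equation}

Now let $x\in R$, say $x\in T(a,z)$ with $a\in\cA(z,m)$. Obtain $z'$ from $z$ by raising the level of $x$ by one. Then $z'\le a$, but $z'$ is not a repair of $a$, because $z$ is tight. Therefore
\[
t-\lambda(x)\le f_z(\lambda)-\lambda(x)=f_{z'}(\lambda)<M(z')-M(a)\le t-2^{-z(x)-1}.
\]
So $\lambda(x)/2>2^{-z(x)}/4$. As $\varphi$ is increasing and $\varphi(u)\ge u/(1+u)\ge 4u/5$ for $0\le u\le1/4$, it follows that $\varphi(\lambda(x)/2)\ge2^{-z(x)}/5$. Square, sum over $x\in R$, and apply \eqref{eq:square}.
\end{subproof}

It remains to average the cost of the covers. By Claim~\ref{cl:locate} and $m!\ge(m/e)^m$,
\begin{equation}\label{eq:count}
\sum_{T\in\cT(z,m)}\prod_{x\in T}4^{-z(x)}\le\frac1{m!}\Bigl(\sum_{x\in R}4^{-z(x)}\Bigr)^m\le(25e)^m.
\end{equation}
Fix $z$ and $T\in\cT(z,m)$. Every $a\in\cA(z,m)$ with $T(a,z)=T$ agrees with $z$ outside $T$, and $z(x)<N$ for $x\in T$. The total probability of these $a$ is thus at most
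\[
\pr(\ba=z\text{ on }X\setminus T)=\nu(z)\,r^{-m}\prod_{x\in T}4^{-z(x)}.
\]
For high $a$, let $C(a)$ be the sum of $(r/2^9)^{|T(a,z)|}$ over the tight repairs $z$ of $a$. Exchanging the order of summation and using \eqref{eq:count},
\[
\sum_{a\text{ high}}\nu(a)C(a)\le\sum_{z\in\Omega}\nu(z)\sum_{m\ge1}2^{-9m}\sum_{T\in\cT(z,m)}\prod_{x\in T}4^{-z(x)}\le\sum_{m\ge1}\Bigl(\frac{25e}{512}\Bigr)^m<\frac14.
\]
The high $a$ have total probability at least $1/2$, so one of them has $C(a)\le1/2$. For this $a$, Claim~\ref{cl:cover} gives the required cover.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

Theorem~\ref{thm:comparison} does not make Theorem~\ref{thm:reduction} redundant. The reduction loses no constant factor, and it can give a bound far below $q(\cI)$. For a triangle, for instance, it gives $p_2(K_3)=O(n^{-3/2})$, while $q(K_3)=\Theta(n^{-1})$.

Lemma~\ref{lem:selector} controls only a weighted mean of the levels. The selector estimate in \cite[Section 2]{OAIround} says more, since it bounds the weight above each level separately. Only the mean is needed for rounding, and this is why one inequality can do the work of many.

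We have recovered Theorems 1.8 and 1.10--1.13 of \cite{AHPT} in full. The original proofs of the last three also yield decompositions of $H$ into pieces with small ordinary thresholds, which ours do not. Yang \cite{Yang} constructed such decompositions without the maximum-degree hypothesis, and OpenAI \cite{OAIdecomp} constructed them for all graphs, proving \cite[Conjecture 8.1]{AHPT}.

\begin{question}
Is there a comparably short proof that $r_k(H)\le Lq(H)$ for all graphs $H$, with absolute constants $k$ and $L$?
\end{question}

Finally, $2^{14}$ was chosen for ease of calculation. We do not know the best constant in Theorem~\ref{thm:comparison} or in Theorem~\ref{thm:rounding}.

\end{document}
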